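\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{itheorem}{Theorem}
\renewcommand{\theitheorem}{\Alph{itheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\dimA}{dim_A}
\DeclareMathOperator{\diam}{diam}

\title[Counting cylinders of non-autonomous self-similar sets]
{Assouad dimension of non-autonomous self-similar sets by counting cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
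A non-autonomous self-similar set is built from families of similarities which
may change at every step of the construction. K\"aenm\"aki and Rutar showed
that, under the bounded neighbourhood condition, its Assouad dimension is a limit
of similarity dimensions of long blocks of steps. This note gives a short and
elementary proof of their theorem in full generality. The proof rests on one
inequality for the $i$th largest cylinder lying $m$ generations below a given
cylinder, and the existence of the limits in the formula is a by-product.
\end{abstract}

\maketitle

\section{Introduction}

The dimension of a well-separated self-similar set is the solution of a single
equation in the contraction ratios, which goes back to Moran \cite{Mo}.

If the similarities are allowed to change from one step of the construction to
the next, then every block of consecutive steps has its own equation, and
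different notions of dimension respond to different blocks. The
\emph{Assouad dimension} measures a set at the locations and scales where it is
thickest; see \cite{Fr} for background. One therefore expects it to be determined
by the long blocks for which the solution is largest.

Li, Li, Miao and Xi \cite{LLMX} confirmed this for Moran sets whose contraction
ratios are bounded away from $0$; see also the work of Olson, Robinson and
Sharples \cite{ORS} on generalised Cantor sets. K\"aenm\"aki and Rutar \cite{KR}
then proved the formula assuming only a bound on overlap counts. Their hypothesis
permits exact overlaps, as well as ratios which accumulate at both $0$ and $1$.
An example of the second kind, suggested by Rutar, appears in the study of
quasi-Assouad dimension by Miao and Xu \cite[\S1.2]{MX}.

Our aim is to give a short proof of the theorem of K\"aenm\"aki and Rutar directly
from the definitions. We first recall their setting, mostly keeping their
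notation.

\subsection{Non-autonomous systems and their cylinders}

A \emph{non-autonomous iterated function system (IFS)} is a sequence of finite
families $\Phi_n=\{S_{n,j}\}_{j\in\cJ_n}$, $n\in\N$, of similarities of $\R^d$,
where $\#\cJ_n\geq 2$ and $S_{n,j}$ has ratio $r_{n,j}\in(0,1)$. All of the maps
are required to send some fixed non-empty compact set $X$ into itself, and the
ratios are required to satisfy
\begin{equation}\label{e:shrink}
    \lim_{n\to\infty}\prod_{k=1}^n\max_{j\in\cJ_k}r_{k,j}=0.
\end{equation}
Put $\Delta=\prod_{n=1}^\infty\cJ_n$, and let $\pi\colon\Delta\to\R^d$ send
$(j_n)_{n=1}^\infty$ to the only point of
$\bigcap_{n}S_{1,j_1}\circ\cdots\circ S_{n,j_n}(X)$. The compact set
$K=\pi(\Delta)$ is the \emph{limit set}, or \emph{non-autonomous self-similar
set}.

The sequences in $\Delta$ which begin with $j_1,\ldots,j_n$ form a
\emph{cylinder} $Q$ of \emph{generation} $n$ and \emph{size}
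$\rho(Q)=r_{1,j_1}\cdots r_{n,j_n}$. We regard $\Delta$ as the cylinder of
generation $0$ and size $1$. With $D=\max\{1,\diam X\}$, we have
\begin{equation}\label{e:diam}
    \diam\pi(Q)\leq D\rho(Q).
\end{equation}
Let $\cD_m(Q)$ denote the family of cylinders which are contained in $Q$ and lie
$m$ generations below it. The members of $\cD_1(Q)$ are the \emph{children} of
$Q$, and $Q$ is their \emph{parent}.

For $0<r<1$, let $\cT(r)$ consist of the cylinders of size at most $r$ whose
parent has size greater than $r$. By \eqref{e:shrink}, only finitely many
cylinders have size greater than $r$, so $\cT(r)$ is a finite partition of
$\Delta$.

\subsection{Similarity dimensions of blocks}

For $n,m\in\N$, set
\begin{equation*}
    Z_{n,m}(t)=\prod_{k=n}^{n+m-1}\sum_{j\in\cJ_k}r_{k,j}^t.
\end{equation*}
This function of $t$ is continuous and strictly decreasing, exceeds $1$ at $t=0$,
and tends to $0$ as $t\to\infty$. We write $\theta(n,m)$ for the solution of
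$Z_{n,m}(t)=1$, which is the zero of the pressure $m^{-1}\log Z_{n,m}$ used in
\cite{KR}. Expanding the product shows that
\begin{equation}\label{e:Z}
    Z_{n,m}(t)=\sum_{P\in\cD_m(Q)}\Bigl(\frac{\rho(P)}{\rho(Q)}\Bigr)^t
    \qquad\text{for every $Q$ of generation $n-1$.}
\end{equation}

\subsection{The formula for the Assouad dimension}

Let $B(x,r)$ denote a closed ball, and let $N_r(E)$ be the smallest number of sets
of diameter at most $r$ which cover $E$. Fix $R_0\in(0,\infty]$. The
\emph{Assouad dimension} $\dimA K$ is the infimum of the numbers $s>0$ for which
there is a constant $A$ such that
\begin{equation}\label{e:assouad}
    N_r(K\cap B(x,R))\leq A\Bigl(\frac{R}{r}\Bigr)^s
    \qquad\text{for all $x\in K$ and $0<r\leq R<R_0$.}
\end{equation}
The choice of $R_0$ affects only the constant $A$, since $K$ is covered by
finitely many balls of any given radius. The same is true if one covers by balls
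of radius $r$ instead of sets of diameter at most $r$. We always have
$\dimA K\leq d$.

\begin{definition}[\cite{KR}]
The IFS satisfies the \emph{bounded neighbourhood condition} if there is a
constant $M$ such that
\begin{equation}\label{e:bnc}
    \#\{Q\in\cT(r):\pi(Q)\cap B(x,r)\neq\varnothing\}\leq M
\end{equation}
for all $x\in K$ and all sufficiently small $r>0$.
\end{definition}

For each $r_0>0$, the families $\cT(r)$ with $r_0\leq r<1$ involve only finitely
many cylinders altogether. We therefore enlarge $M$ so that \eqref{e:bnc} holds
for all $0<r<1$.

The result to be proved is \cite[Theorem~A]{KR}.

\begin{itheorem}[K\"aenm\"aki--Rutar]\label{t:main}
If a non-autonomous IFS with limit set $K$ satisfies the bounded neighbourhood
condition, then
\begin{equation*}
    \dimA K=\lim_{m\to\infty}\sup_{n\in\N}\theta(n,m)
    =\lim_{m\to\infty}\limsup_{n\to\infty}\theta(n,m)
    =\inf_{m\in\N}\limsup_{n\to\infty}\theta(n,m).
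\end{equation*}
\end{itheorem}

The proof has three steps.
\begin{enumerate}
    \item A finite tree in which every internal vertex branches has more leaves
    than internal vertices. For $s>\dimA K$, this forces the $i$th largest member
    of $\cD_m(Q)$ to have size at most a constant times $(m+i)^{-1/s}\rho(Q)$.
    \item For $t>s$, the sum $Z_{n,m}(t)$ is then dominated, uniformly in $n$, by
    the $m$th tail of a convergent series. This gives
    $\limsup_m\sup_n\theta(n,m)\leq\dimA K$.
    \item An induction on cylinders gives $\dimA K\leq\limsup_n\theta(n,m)$ for
    \emph{every} $m$. The two inequalities together force the limits to exist.
\end{enumerate}

\subsection{Relation to earlier proofs}

As far as we know, the only previous proof of Theorem~\ref{t:main} in this
generality is the original one. It transfers the problem to a metric on $\Delta$
by means of bi-Lipschitz decomposable relations. It obtains the limits from a
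two-parameter Fekete lemma for submaximal functions, whose hypotheses are checked
by estimating the derivative of the pressure. For the lower bound, it uses a
disc-packing characterization of the Assouad dimension. None of these ingredients
is needed here. We also avoid the separate convergence lemma, the product measures
and the dyadic pigeonholing of \cite{LLMX}.

The argument does borrow from both papers. K\"aenm\"aki and Rutar
\cite[\S2.2]{KR} showed that the bounded neighbourhood condition bounds $\#\cJ_n$
and makes long blocks contract uniformly, the latter by counting the branches
which leave a chain of nested cylinders. The lower bound in \cite{LLMX} counts
cylinders of one generation and comparable size. The new point in
Lemma~\ref{l:count} is to count the chain and the generation together, which
produces the sum $m+i$. Step~(2) is then the usual proof that weak $\ell^s$ is
contained in $\ell^t$. In step~(3), descending by blocks of a fixed length follows
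\cite[\S4.2]{KR}, and the device of raising the exponent to gain a small factor
can be found in \cite[\S2]{LLMX}.

\section{Counting cylinders under the bounded neighbourhood condition}

In this section we prove the inequality on which both dimension bounds depend.
From now on, we fix a non-autonomous IFS which satisfies \eqref{e:bnc} for all
$x\in K$ and $0<r<1$.

\begin{lemma}\label{l:count}
For each $s>\dimA K$, there is a constant $C$ such that every cylinder $Q$ has
the following properties.
\begin{enumerate}
    \item[(i)] It has at most $C$ children.
    \item[(ii)] If $m\in\N$ and $P_1,P_2,\ldots$ are the members of $\cD_m(Q)$ in
    order of non-increasing size, then for every $i$,
    \begin{equation*}
        \frac{\rho(P_i)}{\rho(Q)}\leq\Bigl(\frac{C}{m+i}\Bigr)^{1/s}.
    \end{equation*}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $0<r<\rho(Q)$. Start from the single piece $Q$ and, as long as some piece has
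size greater than $r$, split it into its children. The cylinders which get split
are exactly the finitely many $P\subseteq Q$ with $\rho(P)>r$, and the final
pieces belong to $\cT(r)$. Since $\#\cJ_n\geq2$ for all $n$, every split increases
the number of pieces.

Let $L(r)$ be the final number of pieces. By \eqref{e:bnc}, a set of diameter at
most $r$ meets $\pi(P)$ for at most $M$ final pieces $P$. Hence \eqref{e:diam} and
\eqref{e:assouad}, with $R_0=\infty$, give
\begin{equation*}
    L(r)\leq M N_r(\pi(Q))\leq MA\Bigl(\frac{D\rho(Q)}{r}\Bigr)^s
    =C\Bigl(\frac{\rho(Q)}{2r}\Bigr)^s,
    \qquad\text{where } C=MA(2D)^s.
\end{equation*}

For (i), take $r=\rho(Q)/2$. The first split produces the children of $Q$, so
there are at most $L(r)\leq C$ of them.

For (ii), take $r=\rho(P_i)/2$. Then $P_1,\ldots,P_i$ get split, and so do the $m$
cylinders $P$ with $P_1\subsetneq P\subseteq Q$. Therefore
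$m+i\leq L(r)\leq C(\rho(Q)/\rho(P_i))^s$.
\end{proof}

\section{Assouad dimension of the limit set}

In this section we use Lemma~\ref{l:count} to bound $\dimA K$ from both sides, and
then deduce Theorem~\ref{t:main}.

\subsection{The lower bound}

Here it is enough to sum the inequality of Lemma~\ref{l:count}(ii) over $i$.

\begin{proposition}\label{p:lower}
We have $\limsup_{m\to\infty}\sup_{n\in\N}\theta(n,m)\leq\dimA K$.
\end{proposition}

\begin{proof}
Let $t>s>\dimA K$. By \eqref{e:Z} and Lemma~\ref{l:count}(ii),
\begin{equation*}
    \sup_{n\in\N}Z_{n,m}(t)\leq\sum_{i=1}^\infty\Bigl(\frac{C}{m+i}\Bigr)^{t/s}.
\end{equation*}
Since $t/s>1$, the right-hand side tends to $0$ as $m\to\infty$. Once it is at
most $1$, we have $\theta(n,m)\leq t$ for all $n$.
\end{proof}

\subsection{The upper bound}

This direction uses only part (i) of Lemma~\ref{l:count} and the case $i=1$ of
part (ii).

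\begin{proposition}\label{p:upper}
For every $m\in\N$, we have $\dimA K\leq\limsup_{n\to\infty}\theta(n,m)$.
\end{proposition}

\begin{proof}
Fix any $s>\dimA K$, and let $C$ be given by Lemma~\ref{l:count}. We may assume
that the upper limit is finite. Let $t>u>\limsup_n\theta(n,m)$, and choose $n_0$
such that $Z_{n,m}(u)\leq1$ for all $n\geq n_0$. If $p$ is a multiple of $m$, then
multiplying these bounds gives $Z_{n,p}(u)\leq1$ for all $n\geq n_0$. Fix such a
$p$ with $(C/p)^{(t-u)/s}\leq1/2$. By Lemma~\ref{l:count}(ii) and \eqref{e:Z},
every cylinder $Q$ of generation $n\geq n_0$ satisfies
\begin{equation}\label{e:half}
    \sum_{P\in\cD_p(Q)}\Bigl(\frac{\rho(P)}{\rho(Q)}\Bigr)^t
    \leq\Bigl(\frac{C}{p}\Bigr)^{(t-u)/s}Z_{n+1,p}(u)\leq\frac12.
\end{equation}

Let $r>0$. We claim that every cylinder $Q$ of generation at least $n_0$ with
$D\rho(Q)>r$ satisfies
\begin{equation}\label{e:cover}
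    N_r(\pi(Q))\leq2C^p\Bigl(\frac{D\rho(Q)}{r}\Bigr)^t.
\end{equation}
There are finitely many such cylinders, so by induction we may assume
\eqref{e:cover} for those of smaller size than $Q$. By Lemma~\ref{l:count}(i),
there are at most $C^p$ cylinders $P\in\cD_p(Q)$. Those with $D\rho(P)\leq r$ have
$N_r(\pi(P))=1$ by \eqref{e:diam}, and the induction hypothesis applies to the
rest. Thus, by \eqref{e:half},
\begin{equation*}
    N_r(\pi(Q))
    \leq C^p+2C^p\sum_{P\in\cD_p(Q)}\Bigl(\frac{D\rho(P)}{r}\Bigr)^t
    \leq C^p+C^p\Bigl(\frac{D\rho(Q)}{r}\Bigr)^t.
\end{equation*}
Since $D\rho(Q)>r$, this proves \eqref{e:cover}.

Finally, let $R_0$ be the smallest size of a cylinder of generation $n_0$, and let
$x\in K$ and $0<r\leq R<R_0$. Every $Q\in\cT(R)$ has generation greater than
$n_0$, so either \eqref{e:cover} holds or $N_r(\pi(Q))=1$. In both cases,
$N_r(\pi(Q))\leq2C^p(DR/r)^t$. By \eqref{e:bnc}, at most $M$ of these sets
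$\pi(Q)$ are needed to cover $K\cap B(x,R)$, so
\begin{equation*}
    N_r(K\cap B(x,R))\leq2MC^pD^t\Bigl(\frac{R}{r}\Bigr)^t.
\end{equation*}
Hence $\dimA K\leq t$ for every $t>\limsup_n\theta(n,m)$.
\end{proof}

\subsection{Proof of the formula}

It remains to put the two bounds side by side.

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Proposition~\ref{p:upper}, for every $m\in\N$,
\begin{equation*}
    \dimA K\leq\limsup_{n\to\infty}\theta(n,m)\leq\sup_{n\in\N}\theta(n,m).
\end{equation*}
By Proposition~\ref{p:lower}, the upper limit of the last term as $m\to\infty$ is
at most $\dimA K$. So the middle and last terms both converge to $\dimA K$, which
is also the infimum of the middle term.
\end{proof}

\begin{remark}
The similarities entered the proof only through \eqref{e:diam}. The argument
therefore applies without change whenever the ratios satisfy \eqref{e:shrink} and
$\pi$ is a map from $\Delta$ onto a compact metric space $K$ of finite Assouad
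dimension for which \eqref{e:diam} and \eqref{e:bnc} hold with some constants
$D,M\geq1$. This includes the extension to Moran constructions noted in
\cite[\S1.1]{KR}, where the children may be placed differently in different
cylinders of the same generation.
\end{remark}

\end{document}
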